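\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\Kp}{\mathbb{K}_{+}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Flat hypersurfaces and a Nullstellensatz]
{Flat hypersurfaces and a Nullstellensatz over the non-negative reals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the pairs $f,g$ of polynomials with non-negative real coefficients for which the semiring $\Rp[x_{1},\dots,x_{n}]/(f\sim g)$ is flat over $\Rp$. This solves a problem of I. Zelich. We also prove a Nullstellensatz for flat semirings. Let $\Kp$ be the semifield of algebraic complex Puiseux series that are zero or have a positive real leading coefficient. A system of polynomial equations over $\Rp$ has a solution in a non-zero flat finitely presented $\Rp$-algebra if and only if it has one in $\Kp$, and every non-zero flat finitely generated $\Kp$-algebra has a $\Kp$-point.
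\end{abstract}
\maketitle

\section{Introduction}

Schemes over semirings and their flat topology were introduced by B. To\"en and M. Vaqui\'e in \cite{TV}, and were studied further by J. Borger in \cite{Bo} and by Borger and J. Jun in \cite{BJ}. The simplest base on which the theory sees positivity is the semifield $\Rp$ of non-negative real numbers. Over a field every algebra is flat. Over $\Rp$ flatness is a strong condition, and it is hard to read off from a presentation.

In \cite[Section 1.1, goal (c)]{Ze} I. Zelich poses the problem of determining when a hypersurface
\begin{displaymath}
\Rp[x_{1},\dots,x_{n}]/(f\sim g)
\end{displaymath}
is flat over $\Rp$. The best result known to us is a theorem of A. J. de Jong, recorded in \cite{Ze}: the algebra $\Rp[x]/(ax\sim x^{2}+1)$ is flat if and only if $a\geq 2$. Zelich was led to the problem by the search for a Nullstellensatz. Borger had asked whether every non-zero flat finitely presented $\Rp$-algebra has a real point, and Zelich proves in \cite[Section 1.1]{Ze} that the finite reduced ones do.

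In this paper we solve Zelich's problem in any number of variables, and we find the Nullstellensatz that holds for flat algebras.

For hypersurfaces the answer is as follows (see Theorem~\ref{hyper}). If $f\neq g$ and the algebra is flat, then one side of the relation, say $f$, is a single term. The Laurent polynomial $h=g/f$ then describes a weighted walk on the orthant $\N^{n}$, whose steps are the exponents of $h$. The algebra is flat exactly when two conditions hold: the infimum of $h$ over positive real arguments is at most $1$, and every strongly connected component of the walk that contains a closed path is infinite. De Jong's inequality $a\geq 2$ is the first condition. The second one depends only on the exponents.

We deduce this from a flatness criterion for modules presented by substitution rules (see Theorem~\ref{subst}). These modules are real analogues of the graph monoids of P. Ara, M. A. Moreno and E. Pardo, and we borrow from \cite[Section 4]{AMP} the confluence argument that gives the refinement property. The main point is then to decide when they are cancellative.

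For the Nullstellensatz, let $\K$ be the field of complex Puiseux series in $t$ that are algebraic over $\R(t)$, and let $\Kp$ consist of $0$ and the series whose leading coefficient is a positive real number. We show that $\Kp$ is to $\Rp$ what an algebraic closure is to a field: it is a filtered union of flat finitely presented $\Rp$-algebras, and every non-zero flat finitely generated $\Kp$-algebra has a $\Kp$-point. A system of equations $f_{i}=g_{i}$ over $\Rp$ can be solved in a non-zero flat finitely presented algebra if and only if the ideal generated by the $f_{i}-g_{i}$ contains no polynomial $1+p$ with $p\in\Rp[x_{1},\dots,x_{n}]$ (see Theorem~\ref{null}). Sums of squares are therefore no obstruction. So real points, as asked for by Borger, need not exist, but $\Kp$-points always do.

Positivity of the leading coefficient of a complex Puiseux series is the notion of positivity used by D. Speyer and L. Williams in tropical geometry \cite{SW}. Directed orders on non-real fields are constructed from valuations in \cite{SY}. For ideals with real coefficients, the link between positive Puiseux solutions and the absence of positive polynomials from the ideal is essentially known: it comes from the theorem of M. Einsiedler and S. Tuncel \cite{ET} together with \cite[Section 2]{SW}. We give a direct proof that also allows coefficients in $\K$ (see Proposition~\ref{zero}). It uses a ring of bounded fractions and its real characters, in the manner of D. Handelman \cite{Ha1}. The link with flatness and finite presentation is Proposition~\ref{curves}.

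The Appendix proves a standard large deviation estimate that is needed in Section~\ref{sechyper}.

\section{Flat modules}

This section fixes the terminology and collects the general facts that we use.

Semirings are commutative and have $0$ and $1$. A module $M$ over a semiring is \emph{flat} if the functor $-\otimes M$ preserves finite limits. Filtered colimits of finitely generated free modules are flat. We write $x$ for $(x_{1},\dots,x_{n})$. A \emph{term} of $\Rp[x]$ is a polynomial $cx^{\alpha}$ with $c>0$ and $\alpha\in\N^{n}$.

\subsection{Cancellation and refinement}
A module is \emph{cancellative} if $a+c=b+c$ implies $a=b$, and \emph{zerosumfree} if $a+b=0$ implies $a=b=0$. A cancellative semiring embeds in its ring of differences.

A module \emph{has refinement} if, whenever two finite families satisfy $\sum_{i}a_{i}=\sum_{j}b_{j}$, there are elements $z_{ij}$ with $a_{i}=\sum_{j}z_{ij}$ and $b_{j}=\sum_{i}z_{ij}$. We allow empty families. By induction, a module has refinement as soon as it is zerosumfree and the condition holds for equations $a_{1}+a_{2}=b_{1}+b_{2}$.

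The next lemma is known. For (1) see \cite[Section 1.1]{Ze}. Part (2) combines Katsov's description of flat modules \cite{Ka} with the real form \cite{Ha2} of the theorem of Grillet and Effros--Handelman--Shen \cite{Gr,EHS}. We include the short proof.

\begin{lem}\label{flat}
{\rm (1)} A flat module over a cancellative zerosumfree semiring is cancellative and zerosumfree.

{\rm (2)} An $\Rp$-module is flat if and only if it is cancellative and has refinement.
\end{lem}
\begin{proof}
Let $M$ be flat over a semiring $S$, and let $E\subset S^{m}$ be the module of solutions of a homogeneous linear equation. Since $E$ is an equalizer, the solutions in $M^{m}$ form the image of $E\otimes M$.

Let $S$ be cancellative and zerosumfree. For the equation $a+c=b+c$ the module $E$ is generated by $(1,1,0)$ and $(0,0,1)$, and for $a+b=0$ it is zero. This proves (1). For $S=\Rp$ and the equation $\sum a_{i}=\sum b_{j}$, the module $E$ is generated by the vectors having one $a_{i}$ and one $b_{j}$ equal to $1$ and all other entries $0$. This proves necessity in (2).

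Let now $M$ be a cancellative $\Rp$-module with refinement. It is the colimit of the diagram of all maps $\pi\colon F\to M$ with $F$ finitely generated free, and the index category has finite coproducts. To see that this category is filtered it suffices to show that, if $\pi(y)=\pi(y')$, then $\pi$ factors through a map $F\to F'$ of finitely generated free modules that identifies $y$ and $y'$.

By cancellation we may assume that $y=\sum_{i\in I}c_{i}e_{i}$ and $y'=\sum_{j\in J}c_{j}e_{j}$, where $I$ and $J$ index disjoint sets of basis vectors and all coefficients are positive. Choose a refinement $(z_{ij})$ of $\sum c_{i}\pi(e_{i})=\sum c_{j}\pi(e_{j})$. Let $F'$ be free on symbols $e_{ij}$ and on the remaining basis vectors of $F$. The required maps are given by
\begin{displaymath}
e_{i}\mapsto c_{i}^{-1}\sum_{j}e_{ij},\qquad e_{j}\mapsto c_{j}^{-1}\sum_{i}e_{ij},\qquad e_{ij}\mapsto z_{ij}.\qedhere
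\end{displaymath}
\end{proof}

In an $\Rp$-module we write $a\preceq b$ if $a+a'=Nb$ for some element $a'$ and some integer $N\geq 1$. This is a preorder. It is compatible with sums and, in an algebra, with products.

\begin{lem}\label{cancel}
In any $\Rp$-module, if $a+c=b+c$, $c\preceq a$ and $c\preceq b$, then $a=b$.
\end{lem}
\begin{proof}
Induction gives $Na+c=Nb+c$, hence $a+c/N=b+c/N$, for every $N\geq 1$. For large $N$ the element $c/N$ is a summand of $a$ and of $b$. Therefore $a+a=b+a$ and $a+b=b+b$, so $2a=2b$.
\end{proof}

\subsection{Two classical theorems}
Let $W$ be a commutative $\R$-algebra. An $\Rp$-subalgebra $T\subset W$ is \emph{archimedean} if for every $b\in W$ there is $N\in\N$ with $N-b\in T$.

\begin{thm}[\cite{Kr}; see {\cite[Theorem 5.4.4]{Ma}}]\label{krivine}
Let $T\subset W$ be archimedean and let $b\in W$. If $\chi(b)>0$ for every ring homomorphism $\chi\colon W\to\R$ with $\chi(T)\subset\Rp$, then $b\in T$. In particular, such a $\chi$ exists if $-1\notin T$.
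\end{thm}

\begin{thm}[\cite{Ro}; see {\cite[Theorem 2.1.1]{HHM}}]\label{robinson}
The theory of algebraically closed fields with a non-trivial valuation $w$ has quantifier elimination in the language of rings with a predicate for $w(a)\leq w(b)$.
\end{thm}

It follows that two such fields satisfy the same sentences with parameters in a common valued subfield.

\section{Modules presented by substitutions}\label{secsubst}

Let $\Omega$ be a set and $D$ a subset of it. We denote by $\R^{(\Omega)}$ the real vector space with basis $\Omega$, ordered coordinatewise, and by $F$ its positive cone. Let
\begin{displaymath}
\sigma\colon\R^{(D)}\to\R^{(\Omega)}
\end{displaymath}
be a linear map with $\sigma v\in F$ for all $v\in D$. We consider the $\Rp$-module
\begin{displaymath}
M=F/(v\sim\sigma v,\ v\in D)
\end{displaymath}
and we write $[\mu]$ for the class of $\mu\in F$.

We make $\Omega$ into a directed graph by declaring $w$ to be a \emph{successor} of $v$ if $v\in D$ and $w\in\supp\sigma v$. By a \emph{component} we mean a strongly connected component. A component is \emph{cyclic} if it contains a closed path of positive length; a loop counts as such a path. Every vertex of a cyclic component lies in $D$ and has a successor in that component.

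For a non-empty finite set $Y\subset D$, let $\sigma_{Y}$ be the endomorphism $a\mapsto(\sigma a)|_{Y}$ of $\R^{Y}$, and let $\rho(Y)$ be its spectral radius. We use two facts from Perron--Frobenius theory \cite[Chapter 2]{BP}. First, the spectral radius of a non-negative matrix is an eigenvalue with a non-negative eigenvector. Second, a proper principal submatrix of an irreducible non-negative matrix has a strictly smaller spectral radius.

\begin{thm}\label{subst}
The module $M$ is flat provided that

{\rm (A)} $\rho(Y)<1$ for every non-empty finite $Y\subset D$, and

{\rm (B)} every cyclic component is infinite.

Conversely, suppose that every non-empty finite $Y\subset D$ has a vertex with a successor outside $Y$. If $M$ is flat, then {\rm (A)} and {\rm (B)} hold.
\end{thm}

Two lemmas come before the proof. A \emph{move} replaces $\mu\in F$ by $\mu-a+\sigma a$, where $a\in\R^{(D)}$ and $0\leq a\leq\mu$. A \emph{descendant} of $\mu$ is the result of finitely many moves. The first lemma is modelled on \cite[Section 4]{AMP}.

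\begin{lem}\label{confluence}
One has $[\mu]=[\nu]$ if and only if $\mu$ and $\nu$ have a common descendant. The module $M$ has refinement.
\end{lem}
\begin{proof}
Moves preserve classes, they are compatible with sums and scalar multiples, and there is a move from $v$ to $\sigma v$. Hence the equivalence relation that they generate is the congruence defining $M$.

Consider two moves from $\mu$, given by $a$ and $b$, and let $c$ be the coordinatewise maximum of $a$ and $b$. Then $0\leq c-a\leq\mu-a+\sigma a$, so a single move leads from $\mu-a+\sigma a$ to $\mu-c+\sigma c$. The same holds with $b$ in place of $a$. This diamond property implies the first assertion.

If $0\leq a\leq\sum\mu_{i}$, then $a=\sum a_{i}$ with $0\leq a_{i}\leq\mu_{i}$. So a descendant of $\sum\mu_{i}$ is a sum of descendants of the $\mu_{i}$. If $\sum[\mu_{i}]=\sum[\nu_{j}]$, we can therefore replace the $\mu_{i}$ and $\nu_{j}$ by descendants so that $\sum\mu_{i}=\sum\nu_{j}$ holds in $F$. The free module $F$ has refinement, and the second assertion follows.
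\end{proof}

In the next lemma $a$ is not assumed to be bounded by $\mu$.

\begin{lem}\label{key}
Assume {\rm (A)} and {\rm (B)}. Let $\mu\in F$, let $a\in\R^{(D)}$ be non-negative, and suppose that $\lambda=\mu-a+\sigma a$ belongs to $F$. Then $[\lambda]=[\mu]$.
\end{lem}
\begin{proof}
From $\mu+\sigma a=\lambda+a$ we get $[\mu]+[a]=[\lambda]+[a]$. By Lemma~\ref{cancel} it suffices to prove that $[a]\preceq[\mu]$ and $[a]\preceq[\lambda]$.

For $\nu\in F$ put $H_{\nu}=\{v\in\Omega\ |\ [v]\preceq[\nu]\}$. This set contains $\supp\nu$. Since $[v]=[\sigma v]$, a vertex $v\in D$ lies in $H_{\nu}$ if and only if all its successors do. We have to show that $\supp a$ is contained in $H_{\mu}$ and in $H_{\lambda}$.

\emph{Step 1.} Suppose that $Y=\supp a\setminus H_{\mu}$ is not empty, and let $w\in Y$. Then $\mu(w)=0$, and $w$ is not a successor of any vertex of $H_{\mu}$. Hence
\begin{displaymath}
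0\leq\lambda(w)=(\sigma_{Y}(a|_{Y}))(w)-a(w).
\end{displaymath}
It follows that $\sigma_{Y}^{k}(a|_{Y})\geq a|_{Y}$ for all $k$. This is impossible, since $\sigma_{Y}^{k}$ tends to $0$ by (A).

\emph{Step 2.} Suppose that $Y=\supp a\setminus H_{\lambda}$ is not empty. Let $v\in Y$ and let $w$ be a successor of $v$ outside $H_{\lambda}$. Then $\lambda(w)=0$, so $a(w)\geq(\sigma a)(w)>0$, and therefore $w\in Y$. Every $v\in Y$ has such a successor, so the finite set $Y$ contains a closed path.

Let $C$ be the component of this path. The set $H_{\lambda}$ is closed under taking successors and misses the path, hence it misses $C$. By the previous paragraph, a path in $C$ that starts in $Y$ stays in $Y$. Thus $C\subset Y$, which contradicts (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subst}]
By Lemmas~\ref{flat} and~\ref{confluence}, $M$ is flat if and only if it is cancellative.

Assume (A) and (B), and let $[\mu]+[\tau]=[\nu]+[\tau]$. A move changes a vector by an element of the image of $\sigma-1$. Hence $\nu-\mu=(\sigma-1)(a-b)$, where $a,b\in\R^{(D)}$ are non-negative and have disjoint supports. Put
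\begin{displaymath}
\lambda=\mu-a+\sigma a=\nu-b+\sigma b.
\end{displaymath}
At each vertex one of $a,b$ vanishes, so $\lambda\in F$. Lemma~\ref{key} gives $[\mu]=[\lambda]=[\nu]$.

We turn to the converse, so let $M$ be cancellative. The additional hypothesis implies that $\sigma v\neq 0$ for all $v\in D$. The descendants of a non-zero vector are then non-zero, and by Lemma~\ref{confluence} only $0$ has class $0$.

Suppose that $\rho(Y)\geq 1$, and let $a\neq 0$ be a non-negative eigenvector of $\sigma_{Y}$ for $\rho(Y)$. Then $\sigma a=a+b$ with $b\in F$. We have $b\neq 0$ because some vertex of $\supp a$ has a successor outside $\supp a$. But $[a]=[a]+[b]$, so $[b]=0$. This contradiction proves (A).

Suppose that $Y$ is a finite cyclic component, and let $v\in Y$. By (A) the series $a=\sum_{k\geq 0}\sigma_{Y}^{k}v$ converges in $\R^{Y}$. The vector $\nu=v-a+\sigma a$ vanishes on $Y$ and is non-negative elsewhere. Since $[v]+[a]=[\nu]+[a]$, we have $[v]=[\nu]$.

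The support of $\nu$ consists of successors of vertices of $Y$ that lie outside $Y$. No path leads from these back to the component $Y$, so every descendant of $\nu$ vanishes on $Y$. On the other hand, every vertex of $Y$ has a successor in $Y$, so no descendant of $v$ vanishes on $Y$. This contradicts Lemma~\ref{confluence} and proves (B).
\end{proof}

\section{Flat hypersurfaces}\label{sechyper}

Let $h=\sum_{s\in S}h_{s}x^{s}$ be a Laurent polynomial, where $S\subset\Z^{n}$ is finite, possibly empty, and all $h_{s}$ are positive. We denote by $G(h)$ the directed graph with vertex set $\N^{n}$ that has an edge from $v$ to $w$ whenever $w-v\in S$. We write $\inf h$ for the infimum of $h$ on $\R_{>0}^{n}$.

\begin{thm}\label{hyper}
Let $f,g\in\Rp[x_{1},\dots,x_{n}]$ be distinct. The algebra
\begin{displaymath}
A=\Rp[x_{1},\dots,x_{n}]/(f\sim g)
\end{displaymath}
is flat over $\Rp$ if and only if, after interchanging $f$ and $g$ if necessary, $f$ is a term and the Laurent polynomial $h=g/f$ satisfies

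{\rm (i)} $\inf h\leq 1$, and

{\rm (ii)} every cyclic component of $G(h)$ is infinite.
\end{thm}

For $f=g$ the algebra is free. We first dispose of the relations in which neither side is a term.

\begin{lem}\label{term}
If $f\neq g$ and $A$ is flat, then $f$ or $g$ is a term.
\end{lem}
\begin{proof}
Suppose that neither is a term. Assume first that one of them, say $g$, is zero. Since $A$ is zerosumfree, each monomial of $f$ vanishes in $A$, and hence in $\R[x]/(f)$. So $f$ divides a monomial, and $f$ is a term after all.

Assume now that both $f$ and $g$ have at least two terms. The congruence defining $A$ is the equivalence relation generated by the pairs $(p+qf,p+qg)$ with $p,q\in\Rp[x]$ and $q\neq 0$. Both members of such a pair have at least two terms. Hence a polynomial with at most one term is alone in its class.

Choose polynomials $z_{\alpha\beta}$ representing a refinement of the equation $\sum f_{\alpha}x^{\alpha}=\sum g_{\beta}x^{\beta}$ of $A$. By what we have just seen, the equations
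\begin{displaymath}
f_{\alpha}x^{\alpha}=\sum_{\beta}z_{\alpha\beta},\qquad g_{\beta}x^{\beta}=\sum_{\alpha}z_{\alpha\beta}
\end{displaymath}
hold already in $\Rp[x]$. Adding them up gives $f=g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
By Lemma~\ref{term} we may assume that $f=cx^{\alpha}$. As a module, $A$ is presented by the relations $mf\sim mg$, where $m$ runs through the monomials. Identifying monomials with their exponents, we see that $A$ is the module $M$ of Section~\ref{secsubst} for
\begin{displaymath}
\Omega=\N^{n},\qquad D=\alpha+\N^{n},\qquad\sigma a=ha.
\end{displaymath}
Closed paths lie in $D$, and the graph induced on $D$ is a translate of $G(h)$. So (B) is the same as (ii).

\emph{Step 1.} Assume (i) and (ii). By Theorem~\ref{subst} it suffices to prove (A). Let $Y\subset D$ be finite and non-empty, and let $a\neq 0$ be a non-negative eigenvector of $\sigma_{Y}$ for $\rho(Y)$. The polynomial $ha-\rho(Y)a$ has non-negative coefficients. Evaluating it at the points of $\R_{>0}^{n}$ gives
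\begin{displaymath}
\rho(Y)\leq\inf h\leq 1.
\end{displaymath}
Suppose that $\rho(Y)=1$. Passing to an irreducible diagonal block of $\sigma_{Y}$, we may assume that the graph induced on $Y$ is strongly connected and contains a closed path. By (ii) there is a closed path that meets $Y$ and is not contained in $Y$. Let $Y'$ be the union of $Y$ and this path. Then $\sigma_{Y'}$ is irreducible, so $\rho(Y')>\rho(Y)=1$. This contradicts the displayed inequality for $Y'$.

\emph{Step 2.} Assume that $A$ is flat and $h$ is constant. If $h=0$, then (i) and (ii) hold. Otherwise $h$ is a positive number different from $1$, and cancellation in $[f]=h[f]$ gives $[f]=0$. This contradicts Lemma~\ref{confluence}, since the descendants of $f$ are non-zero.

\emph{Step 3.} Assume that $A$ is flat and $S$ contains a vector $s\neq 0$. Let $Y\subset D$ be finite and non-empty. If $v\in Y$ maximizes the scalar product with $s$, then $v+s$ is a successor of $v$ outside $Y$. Theorem~\ref{subst} therefore gives (A) and (ii).

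Let $k\geq 1$ and let $c_{k}$ be the constant term of $h^{k}$. Choose $v$ with coordinates so large that all paths of length at most $k$ from $v$ stay in $D$, and let $Y$ be the set of vertices of these paths. The diagonal entry of $\sigma_{Y}^{k}$ at $v$ is $c_{k}$. Hence $c_{k}\leq\rho(Y)^{k}<1$. By Lemma~\ref{cramer} in the Appendix, this implies (i).
\end{proof}

\begin{cor}\label{one}
Let $c>0$, and let $g\in\Rp[x]$ be a polynomial in one variable, different from $cx^{k}$. Then $\Rp[x]/(cx^{k}\sim g)$ is flat exactly in the following cases:

{\rm (1)} all exponents of $g$ are smaller than $k$;

{\rm (2)} all exponents of $g$ are larger than $k$;

{\rm (3)} $g$ has an exponent smaller than $k$ and an exponent larger than $k$, and $g-cx^{k}$ has a positive real root.
\end{cor}
\begin{proof}
In cases (1) and (2) one has $\inf h=0$, and $G(h)$ has no closed path. Suppose that $S$ contains $p$ and $-q$ with $p,q>0$. Then $v$ and $v+pq$ lie in the same component for all $v$, so (ii) holds. Moreover $h$ tends to infinity at $0$ and at $\infty$, so (i) holds if and only if $h$ takes the value $1$. In the remaining case $0\in S$ and the other elements of $S$ all have the same sign. Every vertex is then a cyclic component by itself, and (ii) fails.
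\end{proof}

De Jong's theorem is case (3) with $k=1$ and $g=x^{2}+1$.

\begin{ex}\label{examples}
(1) Consider the relation $2xy\sim x^{2}+y^{2}+1$. Here $\inf h=1$, and $S$ consists of $\pm(1,-1)$ and $(-1,-1)$. The set $\{(1,0),(0,1)\}$ is a cyclic component, so the algebra is not flat.

(2) Consider the relation $2xy\sim x^{2}y^{2}+x^{2}+1$. Again $\inf h=1$, and $S$ consists of $\pm(1,1)$ and $(1,-1)$. The vertices $v$ and $v+(1,1)$ always lie in the same component, so the algebra is flat. In a ring the relation reads $(xy-1)^{2}+x^{2}=0$, which has complex solutions but no real ones.
\end{ex}

\begin{rem}
When $f$ and $g$ have algebraic coefficients, the criterion can be checked by an algorithm. Condition (i) is a sentence of the theory of real closed fields. The graph $G(h)$ is a vector addition system, and for such a system one can compute a formula of Presburger arithmetic that defines the relation `$v$ and $w$ lie in the same component' \cite{Le}. Condition (ii) thus becomes a sentence of Presburger arithmetic. Both theories are decidable.
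\end{rem}

\section{The Nullstellensatz}

Let $\K$ be the algebraic closure of $\R(t)$ in the field $\bigcup_{N}\C((t^{1/N}))$ of Puiseux series. It is algebraically closed. The order in $t$ is a valuation $v$ on $\K$, with value group $\Q$ and residue field $\C$. We put
\begin{displaymath}
\Kp=\{0\}\cup\{ct^{q}(1+z)\ |\ c\in\R_{>0},\ q\in\Q,\ z\in\K,\ v(z)>0\}.
\end{displaymath}
This is a cancellative zerosumfree semifield containing $\Rp$. Its ring of differences is $\K$, because adding a sufficiently negative power of $t$ to any series gives an element of $\Kp$.

\begin{thm}\label{null}
{\rm (1)} For a system of equations $f_{i}=g_{i}$ with $f_{i},g_{i}\in\Rp[x_{1},\dots,x_{n}]$, the following conditions are equivalent.

$(a)$ The system has a solution in a non-zero flat finitely presented $\Rp$-algebra.

$(b)$ The system has a solution in a non-zero flat $\Rp$-algebra.

$(c)$ The ideal of $\R[x]$ generated by the $f_{i}-g_{i}$ contains no polynomial $1+p$ with $p\in\Rp[x]$.

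$(d)$ The system has a solution in $\Kp$.

{\rm (2)} Every non-zero flat finitely generated $\Kp$-algebra admits a $\Kp$-algebra homomorphism to $\Kp$.
\end{thm}

For instance, the equation of Example~\ref{examples}(2) has the solution $x=t$, $y=t^{-1}+\sqrt{-1}$. The theorem rests on two propositions.

\begin{prop}\label{curves}
Every finite subset of $\Kp$ lies in a flat finitely presented $\Rp$-subalgebra of $\Kp$ whose ring of differences is the coordinate ring of a smooth affine complex curve.
\end{prop}
\begin{proof}
Let $a_{1},\dots,a_{m}$ be non-zero elements of $\Kp$. They lie in $\C((u))$ for some $u=t^{1/N}$. The field $\C(u,a_{1},\dots,a_{m})$ is the function field of a smooth projective complex curve. The order in $u$ is the valuation at a point $o$ of this curve, and $u$ is a uniformizer there.

Let $k_{j}$ be the order of $a_{j}$ in $u$. Choose an affine neighbourhood of $o$ on which $u$ and the $u^{-k_{j}}a_{j}$ are regular, and on which $u$ vanishes only at $o$. Let $R$ be its coordinate ring. The maximal ideal of $o$ is $\mathfrak{m}=uR$, and $R=\C\oplus\mathfrak{m}$. We put
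\begin{displaymath}
A=R[u^{-1}]\cap\Kp=\{0\}\cup\bigcup_{k\in\Z}u^{k}(\R_{>0}+\mathfrak{m}).
\end{displaymath}
The algebra $A$ contains the $a_{j}$, and its ring of differences is $R[u^{-1}]$.

\emph{Step 1.} We show that $A$ is flat. It is cancellative and zerosumfree. Compare the elements of $A$ by their leading terms: $b$ is \emph{no larger} than $c$ if $b=0$, or $v(b)>v(c)$, or $v(b)=v(c)$ and the leading coefficient of $b$ is at most that of $c$. In all these cases $c-b/2\in A$.

Let $b_{1}+b_{2}=c_{1}+c_{2}$ in $A$. By symmetry we may assume that $b_{1}$ is no larger than the other three elements. Then $z_{1j}=b_{1}/2$ and $z_{2j}=c_{j}-b_{1}/2$ form a refinement. By Lemma~\ref{flat}, $A$ is flat.

\emph{Step 2.} We show that $A$ is finitely generated. Write $\mathrm{i}=\sqrt{-1}$, and let $z_{1},\dots,z_{r}\in\mathfrak{m}$ generate $R$ over $\C$. The $z_{j}$ and the $\mathrm{i}z_{j}$ generate the $\R$-algebra
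\begin{displaymath}
W=\R\oplus\mathfrak{m}.
\end{displaymath}
Let $e_{1},\dots,e_{4r}$ be the elements $1\pm z_{j}$ and $1\pm\mathrm{i}z_{j}$, and let $T\subset A$ be the $\Rp$-algebra that they generate. The elements $b\in W$ such that $N\pm b\in T$ for some $N$ form an $\R$-subalgebra, by the identity
\begin{displaymath}
2(NN'\pm bb')=(N+b)(N'\pm b')+(N-b)(N'\mp b').
\end{displaymath}
This subalgebra contains the generators of $W$, so $T$ is archimedean in $W$.

For $z\in\mathfrak{m}$ one has $z^{2}+(\mathrm{i}z)^{2}=0$ in $W$. Hence every ring homomorphism $W\to\R$ vanishes on $\mathfrak{m}$. By Theorem~\ref{krivine}, $\R_{>0}+\mathfrak{m}\subset T$. Thus $A$ is generated by the $e_{l}$, $u$ and $u^{-1}$.

\emph{Step 3.} We show that $A$ is finitely presented. Take variables $X=(X_{l})$ and $U$, to be sent to the $e_{l}$ and to $u$. Choose finitely many generators $P_{j}-Q_{j}$ of the kernel of $\R[X,U]\to W$, with $P_{j},Q_{j}\in\Rp[X,U]$. By Step 2 there are polynomials $E_{l},E_{l}',E\in\Rp[X]$ with images $2-e_{l}$, $2e_{l}-1$ and $1-u$.

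Let $B_{0}$ be the quotient of $\Rp[X,U]$ by the finitely many relations
\begin{displaymath}
P_{j}\sim Q_{j},\qquad X_{l}+E_{l}\sim 2,\qquad 1+E_{l}'\sim 2X_{l},\qquad U+E\sim 1,
\end{displaymath}
and let $B=B_{0}[U^{-1}]$. The algebra $B$ is finitely presented and maps onto $A$. We prove that this map is injective.

In $B_{0}$ one has $X_{l}\preceq 1\preceq X_{l}$ and $U\preceq 1$. So $Z\preceq 1$ for all $Z\in B_{0}$, and $1\preceq P$ whenever $P\in\Rp[X,U]$ has a term not involving $U$. Every non-zero element of $B$ can be written as $U^{k}P$ with such a $P$. Its image in $A$ is then non-zero, of order exactly $k$ in $u$.

Two non-zero elements with the same image are therefore of the form $U^{k}P$ and $U^{k}Q$, where $P$ and $Q$ have terms not involving $U$ and have the same image in $W$. Write $P-Q=\sum(C_{j}-C_{j}')(P_{j}-Q_{j})$ with $C_{j},C_{j}'\in\Rp[X,U]$. Then
\begin{displaymath}
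P+\sum(C_{j}Q_{j}+C_{j}'P_{j})=Q+\sum(C_{j}P_{j}+C_{j}'Q_{j}).
\end{displaymath}
The two sums have the same class $Z$ in $B_{0}$, and $Z\preceq 1\preceq P,Q$. By Lemma~\ref{cancel}, $P=Q$ in $B_{0}$.
\end{proof}

In the next proposition $(k,k_{+})$ is either $(\R,\Rp)$ or $(\K,\Kp)$. As we said in the Introduction, the real case is essentially contained in \cite{ET} and \cite{SW}.

\begin{prop}\label{zero}
Let $I$ be an ideal of $k[x_{1},\dots,x_{n}]$ that contains no polynomial $1+p$ with $p\in k_{+}[x]$. Then $I$ has a zero in $\Kp^{n}$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of non-zero elements of $k_{+}[x]$. It is closed under sums and products.

\emph{Step 1.} We reduce to the case $I\cap\Sigma=\emptyset$. If $I+(x_{j})$ satisfies the hypothesis for some $j$, we set $x_{j}=0$ and use induction on $n$. Otherwise, since $k=k_{+}-k_{+}$, there are for each $j$ polynomials $p_{j},r_{j},r_{j}'\in k_{+}[x]$ with
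\begin{displaymath}
x_{j}r_{j}\equiv 1+p_{j}+x_{j}r_{j}'\pmod{I}.
\end{displaymath}
Multiplying such congruences, we find for every monomial $m$ polynomials $r,p\in k_{+}[x]$ with $mr\equiv 1+p$.

Suppose that $q\in I\cap\Sigma$. After scaling, $q=m+q'$ with $m$ a monomial and $q'\in k_{+}[x]$. Then $1+p+q'r\equiv qr\equiv 0$, contrary to the hypothesis. So $I\cap\Sigma=\emptyset$.

\emph{Step 2.} We find a zero of $I$ in a valued extension of $k$. The ring $V=\Sigma^{-1}(k[x]/I)$ is not zero. Let $Q\subset V$ be the set of fractions $p/q$ with $p,q\in\Sigma$. It is a group under multiplication and it is closed under addition. In particular $-1\notin Q$. Put
\begin{displaymath}
T=\{0\}\cup\{a\in Q\ |\ N-a\in Q\text{ for some }N\in\N\}.
\end{displaymath}
The identity $NN'-aa'=(N-a)N'+a(N'-a')$ shows that $T$ is an $\Rp$-algebra. If $a$ and $N-a$ lie in $Q$, then both lie in $T$. Hence $T$ is archimedean in the subring $W=T-T$ of $V$. By Theorem~\ref{krivine} there is a ring homomorphism $\chi\colon W\to\R$ with $\chi(T)\subset\Rp$. It is necessarily the identity on $\R$.

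Let $\mathfrak{p}$ be a minimal prime of $W$ contained in $\ker\chi$. Being minimal, it is the contraction of a prime $\mathfrak{q}$ of $V$. Let $L$ be the fraction field of $V/\mathfrak{q}$. By Chevalley's extension theorem, $L$ has a valuation $w$ whose ring dominates the localization of $W/\mathfrak{p}$ at $(\ker\chi)/\mathfrak{p}$. So $w$ is trivial on $\R$, and
\begin{displaymath}
w(b-\chi(b))>0\qquad\text{for all }b\in W.
\end{displaymath}

The valuations $w$ and $v$ define the same valuation ring on $k$. This is clear for $k=\R$. Let $k=\K$ and let $z\in\K$ satisfy $v(z)>0$. The elements $1\pm Nz$ lie in $\Kp$ and have sum $2$, so they lie in $T$ for all $N$. Therefore $z\in W$, $\chi(z)=0$ and $w(z)>0$. Moreover $w$ is trivial on the algebraic extension $\C$ of $\R$. This proves the assertion.

We claim that
\begin{equation}\label{residue}
\text{if $a\in Q$ and $w(a)=0$, then $w(a/c-1)>0$ for some $c\in\R_{>0}$.}
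\end{equation}
Indeed, $b=a/(1+a)$ and $1-b=1/(1+a)$ lie in $T$. Their valuations are non-negative and equal, and $b+(1-b)=1$, so both valuations are $0$. Thus $0<\chi(b)<1$, and we can take $c=\chi(b)/(1-\chi(b))$.

\emph{Step 3.} We pass from $L$ to $\K$. Enlarging $L$, we may assume that it is algebraically closed and that $w$ is non-trivial. The image $\xi\in(L^{\times})^{n}$ of $x$ is a zero of $I$.

The group $\Gamma=w(k^{\times})$ is divisible, so the lattice of all $m\in\Z^{n}$ with $w(\xi^{m})\in\Gamma$ is a direct summand of $\Z^{n}$. Choose a basis $m_{1},\dots,m_{n}$ of $\Z^{n}$ such that $m_{r+1},\dots,m_{n}$ is a basis of this lattice, and put $\eta_{i}=\xi^{m_{i}}$. The values $w(\eta_{1}),\dots,w(\eta_{r})$ are $\Z$-linearly independent modulo $\Gamma$. Every element of $\Gamma$ is the value of an element of $k_{+}$. So by \eqref{residue} there are non-zero $s_{i}\in k_{+}$ with $w(\eta_{i}/s_{i}-1)>0$ for $i>r$.

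The map $x\mapsto(x^{m_{1}},\dots,x^{m_{n}})$ is an automorphism of the torus. Let $\varphi(y_{1},\dots,y_{r})$ be the following first-order formula with parameters in $k$: there are $y_{r+1},\dots,y_{n}$ such that $w(y_{i}/s_{i}-1)>0$ for $i>r$, and such that $(y_{1},\dots,y_{n})$ is the image under this automorphism of a zero of $I$. The formula holds for $(\eta_{1},\dots,\eta_{r})$.

Let $y\in L^{r}$ satisfy $w(y_{i})=w(\eta_{i})$ for $i\leq r$. The non-zero terms of any polynomial $P$ over $k$, evaluated at $y$, have pairwise distinct valuations. Hence $w(P(y))=w(P(\eta_{1},\dots,\eta_{r}))$. By Theorem~\ref{robinson}, $\varphi(y)$ holds. Thus $L$ satisfies the sentence
\begin{displaymath}
\exists\,z_{1},\dots,z_{r}\neq 0\quad\forall\,y_{1},\dots,y_{r}\quad\Big(\bigwedge_{i\leq r}w(y_{i})=w(z_{i})\ \Longrightarrow\ \varphi(y_{1},\dots,y_{r})\Big).
\end{displaymath}
By Theorem~\ref{robinson} again, $\K$ satisfies it too. Choose such $z_{i}$ in $\K$ and take $y_{i}=t^{v(z_{i})}$ for $i\leq r$. The resulting $y_{1},\dots,y_{n}$ are all non-zero elements of $\Kp$. The coordinates of the corresponding zero of $I$ are Laurent monomials in the $y_{i}$, so they lie in $\Kp$.
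\end{proof}

\begin{proof}[Proof of Theorem~\ref{null}]
(1) Clearly $(a)$ implies $(b)$. Let $\xi$ be a solution in a non-zero flat algebra $E$. By Lemma~\ref{flat}(1), $E$ is zerosumfree and embeds in its ring of differences. A polynomial $1+p$ in the ideal would give $1+p(\xi)=0$ in $E$, and hence $1=0$. So $(b)$ implies $(c)$. By Proposition~\ref{zero}, $(c)$ implies $(d)$. By Proposition~\ref{curves}, $(d)$ implies $(a)$.

(2) Let $E$ be a non-zero flat $\Kp$-algebra with generators $\xi_{1},\dots,\xi_{n}$. By Lemma~\ref{flat}(1), $E$ is zerosumfree and embeds in its ring of differences, which is of the form $\K[x]/I$ with $x_{j}$ mapping to $\xi_{j}$. As in (1), the ideal $I$ contains no polynomial $1+p$ with $p\in\Kp[x]$. By Proposition~\ref{zero} it has a zero in $\Kp^{n}$. Evaluation at this zero maps $E$ to $\Kp$.
\end{proof}

Over a field, every non-zero finitely generated algebra maps to a non-zero finite one. Over $\Rp$ curves take the place of finite algebras. Part (2) of the corollary strengthens Zelich's result on finite reduced flat algebras.

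\begin{cor}\label{last}
Let $E$ be a non-zero flat finitely generated $\Rp$-algebra.

{\rm (1)} $E$ maps to a non-zero flat finitely presented $\Rp$-algebra whose ring of differences has Krull dimension one.

{\rm (2)} If the ring of differences of $E$ has Krull dimension zero, then $E$ maps to $\Rp$.

{\rm (3)} In {\rm (1)}, dimension one cannot be replaced by dimension zero.
\end{cor}
\begin{proof}
Theorem~\ref{null}(1), applied to the relations of $E$, gives an $\Rp$-algebra homomorphism $E\to\Kp$. Part (1) now follows from Proposition~\ref{curves}. In the situation of (2) the image of this homomorphism is algebraic over $\R$, so it lies in $\C\cap\Kp=\Rp$. Part (3) follows from (2) and Example~\ref{examples}(2).
\end{proof}

\section{Appendix: Constant terms of powers}

The following is a case of Cram\'er's theorem on large deviations. The proof is the usual one by the method of types \cite[Section 2.1]{DZ}.

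\begin{lem}\label{cramer}
Let $h=\sum_{s\in S}h_{s}x^{s}$ be a Laurent polynomial with positive coefficients. If $\inf h>1$, then the constant term of some power of $h$ is larger than $1$.
\end{lem}
\begin{proof}
For a probability vector $q=(q_{s})_{s\in S}$ put
\begin{displaymath}
m(q)=\sum q_{s}s,\qquad H(q)=\sum q_{s}\log(h_{s}/q_{s}),
\end{displaymath}
where the summands with $q_{s}=0$ are zero. The function $H$ is continuous and concave. For $\theta\in\R^{n}$, Jensen's inequality gives
\begin{displaymath}
\log h(e^{\theta_{1}},\dots,e^{\theta_{n}})=\max_{q}\big(H(q)+\langle\theta,m(q)\rangle\big),
\end{displaymath}
the maximum being attained when $q_{s}$ is proportional to $h_{s}e^{\langle\theta,s\rangle}$.

Let $\varepsilon=\log\inf h>0$. The pairs $(m(q),y)$ with $y\leq H(q)$ form a closed convex subset of $\R^{n}\times\R$. We claim that it contains $(0,\varepsilon)$. If not, strict separation gives $\theta\in\R^{n}$ and $\beta\geq 0$ with
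\begin{displaymath}
\langle\theta,m(q)\rangle+\beta H(q)<\beta\varepsilon\qquad\text{for all }q.
\end{displaymath}
If $\beta>0$, then $\log h$ takes a value smaller than $\varepsilon$. If $\beta=0$, then $\langle\theta,s\rangle<0$ for all $s\in S$, so $\inf h=0$. Both cases are impossible, and the claim follows.

Thus there is $q$ with $m(q)=0$ and $H(q)>0$. The probability vectors with $m(q)=0$ form a rational polytope, so we may take $q$ rational. When all $kq_{s}$ are integers, the constant term of $h^{k}$ is at least
\begin{displaymath}
k!\prod_{s\in S}\frac{h_{s}^{kq_{s}}}{(kq_{s})!}=\exp\big(kH(q)+O(\log k)\big)
\end{displaymath}
by Stirling's formula. This tends to infinity with $k$.
\end{proof}

\end{document}
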